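\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sd}{\mathcal{S}'(\R^d)}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title[Blind phase retrieval with Hermite--Gauss windows]
{Blind phase retrieval with Hermite--Gauss windows and its ambiguities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

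\begin{abstract}
Suppose that the window of a spectrogram is known only to be a polynomial times a
Gaussian. We prove that the spectrogram determines both the window and the signal,
up to constants and a common time-frequency shift, for every tempered distribution
on $\R^d$ outside an explicit degenerate class. This covers every non-zero compactly
supported $L^2$ signal. For $L^2$ signals on the line we find all the ambiguities.
\end{abstract}

\maketitle

\section{Introduction}

The recovery of a signal from its spectrogram, the squared modulus of its
short-time Fourier transform, is one of the basic problems of phase retrieval. There
is an extensive theory when the window is known, for which we refer to the survey
\cite{GKR20} and the recent article \cite{DJLT26}. In ptychography and in the
measurement of ultrashort pulses, however, the window is usually unknown as well.
The question is then whether one spectrogram determines two functions. This is the
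uniqueness problem of \emph{blind} phase retrieval.

The problem goes back at least to Bueckner~\cite{Bue67}, who obtained uniqueness for
almost every pair of finite Hermite expansions on the line. Non-trivial ambiguities
were exhibited by Seifert, Stolz and Tasche~\cite{SST04}. In finite dimensions,
uniqueness was proved for generic pairs in \cite{BSE17}, \cite{BEE20} and
\cite{BCE23}, and for windows with random phases by Fannjiang and Chen~\cite{FC20}.
These uniqueness theorems concern generic or random members of finite-dimensional
families, and so they do not say whether a given signal in $L^2(\R^d)$ can be
recovered.

Here we study windows that are polynomials times Gaussians, the standard model for
an optical beam with finitely many modes. The polynomial, its degree, and the width,
chirp and centre of the Gaussian are all unknown. Our main result
(Theorem~\ref{thm:main}) gives uniqueness in every dimension, for every such window
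and every tempered distribution that is not annihilated by a power of an operator
$a\cdot t+a'\cdot\nabla+c$ with $(a,a')\neq0$. In particular it holds for every
non-zero $L^2$ signal of compact support (Corollary~\ref{cor:compact}).

The idea of the proof is taken from Carroll and Gilmore~\cite{CG21}. To study the
dynamics of weighted composition operators on Fock spaces, they reduce to a
zero-free multiplier, which its order of growth and Hadamard's theorem then force to
be the exponential of a quadratic. The same mechanism underlies the classical
theorems of Cram\'er~\cite{Cra36} and Hudson~\cite{Hud74}, and a polyanalytic form
of it was applied to Hermite windows in \cite{GJM20}. In Section~\ref{sec:zeros} we
adapt it to families of parallel complex lines. In Section~\ref{sec:main} we show
that any non-trivial ambiguity leaves the Bargmann transform of the signal with only
finitely many zeros on the lines of such a family.

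In Section~\ref{sec:line} we treat the signals in $L^2(\R)$ that
Theorem~\ref{thm:main} omits, which completes the solution for square-integrable
signals on the line (Theorem~\ref{thm:line} and Corollary~\ref{cor:line}). As an
application, every Hermite--Gauss pulse is determined by its second-harmonic FROG
trace (Corollary~\ref{cor:frog}).

\section{Background}

\subsection{Spectrograms and the Fock space}

The facts in this subsection can be found, up to normalisation, in Folland~\cite{Fol89}
and Zhu~\cite{Zhu12}. We write $z\cdot w=\sum z_jw_j$, without conjugation, and
$\check f(t)=f(-t)$. For $b=(x,\xi)\in\R^{2d}$ let
$T_bf(t)=e^{i\xi\cdot(t+x/2)}f(t+x)$ and
\[
A(f,g)(b)=\ip{T_bf}{g}
=\int_{\R^d}f(t+\tfrac x2)\,\ol{g(t-\tfrac x2)}\,e^{i\xi\cdot t}\dt .
\]
This is defined if $f,g\in L^2(\R^d)$, and also if $f\in\Sd$ and $g$ is a Schwartz
function. The \emph{spectrogram} of the pair $(f,g)$ is $\abs{A(f,g)}^2$.

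Put $\chi_u=A(u,u)$ for $u\in L^2(\R^d)$. This function determines $u$ up to a
unimodular constant. Replacing $(f,g)$ by $(T_bf,T_bg)$ multiplies $A(f,g)$ by a
character of $\R^{2d}$, and the map from $b$ to this character is a group
isomorphism onto the dual group. Moyal's identity gives
\begin{equation}\label{sussman}
\int_{\R^{2d}}A(T_bf,T_bg)\,\ol{A(f,g)}
=(2\pi)^d\chi_f(b)\,\ol{\chi_g(b)}=(2\pi)^d\chi_f(b)\,\chi_{\check g}(b).
\end{equation}
Thus $\chi_f\chi_{\check g}$ is the Fourier transform of the spectrogram, up to a
constant and a rotation of the variables.

Let $\Lambda$ be a complex symmetric matrix with positive definite real part. For
$f\in\Sd$ set
\[
\mathcal L_\Lambda f(z)=\int_{\R^d}f(t)\,e^{z\cdot t-t\cdot\Lambda t/2}\dt,
\qquad z\in\C^d .
\]
This is an entire function of order at most $2$, and it determines $f$. We
abbreviate $\mathcal L_I$ to $\mathcal L$ and note that
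\begin{equation}\label{intertwine}
\partial_j\mathcal Lf=\mathcal L(t_jf),\qquad
z_j\,\mathcal Lf=\mathcal L(t_jf-\partial_jf).
\end{equation}

When $d=1$, the Bargmann transform $\mathcal Bf=\pi^{-1/4}e^{-z^2/4}\mathcal Lf$ is
unitary from $L^2(\R)$ onto the Fock space with reproducing kernel $e^{z\ol w/2}$.
It takes $p(t)e^{-t^2/2}$, for a polynomial $p$, to a polynomial of the same degree.
If $b$ is identified with $x+i\xi$, it turns $T_b$ into the weighted composition
operator
\begin{equation}\label{weyl}
(\mathcal BT_bf)(z)=e^{-\ol bz/2-\abs b^2/4}\,(\mathcal Bf)(z+b).
\end{equation}

\subsection{The blind problem}

A \emph{Hermite--Gauss function} is a function
\[
g(t)=p(t)\,e^{-t\cdot\Lambda t/2+\lambda\cdot t},
\]
where $p$ is a non-zero polynomial, $\Lambda$ is as above and $\lambda\in\C^d$. We
call $\Lambda$ its \emph{shape} and $\deg p$ its \emph{degree}. Those of degree $0$
are the Gaussians. A suitable $T_b$ reduces $\lambda$ to $0$.

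Two pairs $(f,g)$ and $(\wt f,\wt g)$ are \emph{equivalent} if
\[
\wt f=c_1T_bf,\qquad \wt g=c_2T_bg,\qquad b\in\R^{2d},\quad\abs{c_1c_2}=1 .
\]
Equivalent pairs have the same spectrogram. By \eqref{sussman}, so do $(f,g)$ and
$(\check g,\check f)$ for $f,g\in L^2(\R^d)$.

\begin{rmk}\label{rmk:normal}
Let $Jf(t)=\abs{\det B}^{1/2}e^{it\cdot Ct/2}f(Bt)$, with $B$ real and invertible
and $C$ real and symmetric. Then
$A(Jf,Jg)(x,\xi)=A(f,g)(Bx,B^{-T}(\xi+Cx))$. Hence $J$ preserves both equality of
spectrograms and equivalence. It changes the shape $\Lambda$ to $B^T\Lambda B-iC$,
so any one shape may be normalised to $I$.
\end{rmk}

The closest earlier result is the following, which we quote from the account in
\cite[Section~1]{BGJ07}. It is not used in our proofs.

\begin{thmA}[Bueckner~\cite{Bue67}]\label{thmA}
For almost every pair of polynomials $p_1,p_2$ in one variable, the spectrogram of
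$(p_1e^{-t^2/2},p_2e^{-t^2/2})$ determines this pair up to the trivial
transformations.
\end{thmA}

Hadamard's factorisation theorem is needed in the following form.

\begin{thmA}[Hadamard]\label{thmB}
An entire function of one variable, of order at most $2$ and with finitely many
zeros, equals $P(\tau)e^{a_0+a_1\tau+a_2\tau^2}$ for a monic polynomial $P$.
\end{thmA}

We use three other standard facts. An entire quotient of two entire functions of
order at most $2$ has order at most $2$. Every effective divisor on $\C^N$ is the
divisor of an entire function (the second Cousin problem, see \cite{GH78}). Finally,
an irreducible algebraic curve in $\C^2$ is irreducible as an analytic set. Hence an
entire function on $\C^2$ that divides a non-zero polynomial is a polynomial times a
zero-free entire function.

\section{Degenerate signals and zeros on parallel lines}\label{sec:zeros}

Some signals must be excluded from any uniqueness theorem, as the next example shows.

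\begin{eg}\label{eg:degenerate}
If $f=\delta_0$, the spectrogram is $\abs{g(-x)}^2$, and it does not detect a chirp
in the window. If $h$ and $k$ are Hermite--Gauss functions of $t_1$, then the pairs
$(h\otimes f_0,\,k\otimes g_0)$ and
$(\check k\otimes f_0,\,\check h\otimes g_0)$ have the same spectrogram, and both
windows are Hermite--Gauss functions if $g_0$ is. \qed
\end{eg}

These signals have a common feature. We call $f\in\Sd$ \emph{degenerate} if
\begin{equation}\label{degenerate}
(a\cdot t+a'\cdot\nabla+c)^kf=0
\end{equation}
for some $k\geq1$, $c\in\C$ and $(a,a')\in\C^{2d}\setminus\{0\}$. This property is
preserved by $T_b$, by the operators of Remark~\ref{rmk:normal} and by the Fourier
transform.

\begin{rmk}\label{rmk:degenerate}
Let a non-zero $f\in L^2(\R^d)$ satisfy \eqref{degenerate}. Then $a'\neq0$, since
otherwise $f$ would vanish almost everywhere. Choose a polynomial $\kappa$ of degree
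at most $2$ with $a'\cdot\nabla\kappa=a\cdot t+c$. Then \eqref{degenerate} reads
$(a'\cdot\nabla)^k(e^\kappa f)=0$. Taking Fourier transforms shows that $f$ cannot
have compact support. If $d=1$, the equation says that $e^\kappa f$ is a polynomial.
So the non-zero degenerate elements of $L^2(\R)$ are exactly the Hermite--Gauss
functions.
\end{rmk}

Degeneracy can be read off from the zeros of $\mathcal Lf$.

\begin{thm}\label{thm:lines}
Let $f\in\Sd$ and $F=\mathcal Lf$, and let $v\in\C^d\setminus\{0\}$. Suppose that
$\tau\mapsto F(z_0+\tau v)$ has finitely many zeros for almost every $z_0\in\C^d$.
Then $f$ is degenerate.
\end{thm}

\begin{proof}
Take linear coordinates $z=(\tau,z')$ in which $v=(1,0)$. Let $\F$ be the field of
quotients of entire functions of $z'$ of order at most $2$, with $\F=\C$ if $d=1$.
By Theorem~\ref{thmB}, for almost every $z'$,
\begin{equation}\label{slice}
F(\tau,z')=P(\tau,z')\,e^{a_0(z')+a_1(z')\tau+a_2(z')\tau^2},
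\end{equation}
where $P(\cdot,z')$ is a monic polynomial. We must control the dependence on $z'$.

There is a $K$ such that $P(\cdot,z')$ has degree $K$ on a set of $z'$ that is not
null. For these $z'$, the identity
$P\,\partial_\tau F=(\partial_\tau P+(a_1+2a_2\tau)P)F$ shows that the functions
\[
\tau^j\partial_\tau F\quad(0\leq j\leq K),\qquad \tau^jF\quad(0\leq j\leq K+1)
\]
of $\tau$ are linearly dependent. Their Taylor coefficients at $\tau=0$ form a matrix
with $2K+3$ columns, whose entries are entire functions of $z'$ of order at most $2$.
Its maximal minors vanish on a set that is not null, and hence identically. The
columns are therefore dependent over $\F$, so that $\partial_\tau F/F\in\F(\tau)$.

By \eqref{slice}, the expansion of this function at $\tau=\infty$ is
\[
2a_2\tau+a_1+\sum_{j\geq0}s_j\tau^{-j-1},
\]
where $s_j$ is the sum of the $j$th powers of the zeros of $P(\cdot,z')$. Thus $a_1$,
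$a_2$ and the $s_j$ agree almost everywhere with elements of $\F$. In particular
$s_0=K$ almost everywhere, and by Newton's identities we may take $P\in\F[\tau]$.

Choose $\tau_0$ with $F(\tau_0,\cdot)\not\equiv0$, and consider the meromorphic
function $\kappa=a_1(\tau-\tau_0)+a_2(\tau^2-\tau_0^2)$ on $\C^d$. Outside an
analytic hypersurface $Z$, which we take to contain the zeros of all denominators,
\[
e^{\kappa(\tau,z')}=\frac{F(\tau,z')\,P(\tau_0,z')}{F(\tau_0,z')\,P(\tau,z')} .
\]
The right-hand side is a quotient of entire functions of order at most $2$. Restrict
to any complex line not contained in $Z$. There $\kappa$ has no pole, since a pole
would be an essential singularity of $e^\kappa$. So $e^\kappa$ is zero-free and of
order at most $2$ on the line, and by Theorem~\ref{thmB} the restriction of $\kappa$
is a polynomial of degree at most $2$. Hence all third derivatives of $\kappa$
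vanish off $Z$, and $\kappa$ is a polynomial of degree at most $2$ on $\C^d$.

Now $\partial_\tau^{K+1}(e^{-\kappa}F)=0$ by \eqref{slice}. Equivalently,
$(v\cdot\nabla-l)^{K+1}F=0$, where $l=v\cdot\nabla\kappa$ is affine. Since $v\neq0$,
\eqref{intertwine} converts this into an equation of the form \eqref{degenerate}.
\end{proof}

\section{Uniqueness when the signal is not degenerate}\label{sec:main}

Some assumption on the competing window is also necessary, even if the exchange of
signal and window is regarded as trivial.

\begin{eg}\label{eg:window}
Let $d=1$, and let $f,g,\wt f,\wt g$ have Bargmann transforms
\[
(1+e^z)(1+e^{i\pi z}),\qquad 1,\qquad 1+e^z,\qquad 1+e^{-i\pi z}
\]
respectively. The functions $1$ and $e^{-i\pi z}$ are the reproducing kernels at $0$
and $2\pi i$. So \eqref{weyl} gives
\begin{align*}
A(f,g)(b)&=e^{-\abs b^2/4}(1+e^b)(1+e^{i\pi b}),\\
A(\wt f,\wt g)(b)&=e^{-\abs b^2/4}(1+e^b)(1+e^{-i\pi\ol b}).
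\end{align*}
The spectrograms agree. Here $f$ is not degenerate and $g$ is a Gaussian, but
neither $\wt f$ nor $\wt g$ is a Gaussian. \qed
\end{eg}

The following is our main result.

\begin{thm}\label{thm:main}
Let $d\geq1$, let $f,\wt f\in\Sd$, and let $g,\wt g$ be Hermite--Gauss functions of
any shapes and degrees. If $f$ is not degenerate and
$|A(f,g)|=|A(\wt f,\wt g)|$, then $(f,g)$ and $(\wt f,\wt g)$ are equivalent.
\end{thm}

We first restate the hypothesis as an identity between entire functions. By
Remark~\ref{rmk:normal}, and after replacing each pair by an equivalent one, we may
assume that
\[
\ol{g(t)}=p(t)e^{-t\cdot t/2},\qquad \ol{\wt g(t)}=q(t)e^{-t\cdot\Lambda t/2},
\]
where $p$ and $q$ have degrees $n$ and $m$. We write $p_n$ and $q_m$ for their
leading homogeneous parts. Let $F=\mathcal Lf$ and $G=\mathcal L_\Lambda\wt f$, and
define entire functions of $(x,\xi)\in\C^{2d}$ by
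\begin{equation}\label{U}
\begin{aligned}
U&=\sum_\alpha\frac{1}{\alpha!}\,p^{(\alpha)}(-x)\,(\partial^\alpha F)(x+i\xi),\\
\wt U&=\sum_\alpha\frac{1}{\alpha!}\,q^{(\alpha)}(-x)\,(\partial^\alpha G)(\Lambda x+i\xi).
\end{aligned}
\end{equation}
Expanding $p(t-x)$ and $q(t-x)$ in powers of $t$, we find for real $x$ and $\xi$ that
\[
A(f,g)=e^{-ix\cdot\xi/2-x\cdot x/2}\,U,\qquad
A(\wt f,\wt g)=e^{-ix\cdot\xi/2-x\cdot\Lambda x/2}\,\wt U .
\]
Put $U^*(x,\xi)=\ol{U(\ol x,\ol\xi)}$, and define $\wt U^*$ likewise. The equality of
the spectrograms continues analytically to
\begin{equation}\label{basic}
e^{-x\cdot x}\,UU^*=e^{-x\cdot(\Re\Lambda)x}\,\wt U\wt U^*\quad\text{on }\C^{2d}.
\end{equation}

From now on we use $z=x+i\xi$ and $x$ as coordinates on $\C^{2d}$. Each of $U$,
$U^*$, $\wt U$ and $\wt U^*$ is a polynomial in $x$ whose coefficients are entire
functions of, respectively,
\begin{equation}\label{variables}
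z,\qquad 2x-z,\qquad z+(\Lambda-I)x,\qquad (I+\ol\Lambda)x-z .
\end{equation}
The leading part of $U$ in $x$ is $F(z)p_n(-x)$. As $f\neq0$, none of the four
functions vanishes identically, and neither does $G$.

We deal first with windows of different shapes.

\begin{lemma}\label{lem:different}
If \eqref{basic} holds with $F\not\equiv0$ and $\Lambda\neq I$, then $f$ is
degenerate.
\end{lemma}

\begin{proof}
Choose $x_0\in\C^d$ such that $v=(I-\Lambda)x_0\neq0$. Set
$x_1=(I+\ol\Lambda)^{-1}v$ and $x_\theta=(1-\theta)x_0+\theta x_1$ for
$0\leq\theta\leq1$. Through any point $(z_0,x)$ pass the lines
\[
\gamma_\theta(\tau)=(z_0+\tau v,\ x+\tau x_\theta),\qquad\tau\in\C .
\]
By \eqref{variables}, $\wt U\circ\gamma_0$ and $\wt U^*\circ\gamma_1$ are polynomials
of degree at most $m$.

By \eqref{basic}, $U$ divides $\wt U\wt U^*$. Let $U_0$ be an entire function whose
divisor is the minimum of the divisors of $U$ and $\wt U$. Then $U=U_0U_1$, where
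$U_0$ divides $\wt U$ and $U_1$ divides $\wt U^*$.

For almost every $z_0$ we have $F(z_0)\neq0$ and
$(\wt U\wt U^*)(z_0,\cdot)\not\equiv0$. Fix such a $z_0$, and let $\rho>0$ be such
that $F(z_0+\tau v)\neq0$ for $\abs\tau=\rho$. Let $x\to\infty$ through points at
which $(\wt U\wt U^*)(z_0,x)\neq0$ and $\abs{p_n(x)}/\abs x^n$ is bounded away from
zero. By \eqref{U},
\[
U(\gamma_\theta(\tau))/p(-x)\longrightarrow F(z_0+\tau v)
\]
uniformly for $\abs\tau\leq\rho$ and $0\leq\theta\leq1$. So for large $x$, no
$U\circ\gamma_\theta$ vanishes on $\abs\tau=\rho$, and $U\circ\gamma_0$ has as many
zeros in the disc $\abs\tau<\rho$ as $F(z_0+\tau v)$.

The factor $U_0\circ\gamma_0$ has at most $m$ zeros, since it divides the non-zero
polynomial $\wt U\circ\gamma_0$. Likewise $U_1\circ\gamma_1$ has at most $m$ zeros.
By the argument principle, the number of zeros of $U_1\circ\gamma_\theta$ in the disc
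does not depend on $\theta$. Thus $U\circ\gamma_0$ has at most $2m$ zeros in the
disc. As $\rho$ can be arbitrarily large, $F(z_0+\tau v)$ has at most $2m$ zeros, and
Theorem~\ref{thm:lines} applies.
\end{proof}

When the shapes agree, $U$ and $\wt U$ restrict to polyanalytic functions of equal
modulus. The first step of the next proof is a several-variable form of a fact
familiar in that theory, that the quotient of two such functions is rational in $z$
and $\ol z$ (cf.\ Balk~\cite{Bal91}).

\begin{lemma}\label{lem:same}
If \eqref{basic} holds with $F\not\equiv0$ and $\Lambda=I$, then either $f$ is
degenerate, or $G=rF$ and $q=cp$ for constants $r,c$ with $\abs{cr}=1$.
\end{lemma}

\begin{proof}
Let $\K=\C(z)$ and $\M$ be the fields of rational and of meromorphic functions of
$z\in\C^d$. Regard $\M$ as a vector space over $\K$, and choose a $\K$-linear map
$\sigma\colon\M\to\K$ with $\sigma(F)=1$.

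Put $w=2x-z$. Then $U,\wt U\in\M[w]$, while for fixed $w$ both $U^*$ and $\wt U^*$
are polynomials in $z$. Applying $\sigma$ to $UU^*=\wt U\wt U^*$ for each fixed $w$
gives
\[
\sigma(U)\,U^*=\sigma(\wt U)\,\wt U^*,
\]
where $\sigma$ acts on coefficients. It follows that
$\wt U\sigma(U)=U\sigma(\wt U)$. The leading part of $\sigma(U)\in\K[w]$ is
$p_n(-w/2)$, so $\sigma(U)\neq0$ and
\begin{equation}\label{rational}
\wt U/U\in\K(w)=\K(x).
\end{equation}
Comparing leading parts in $\wt U\sigma(U)=U\sigma(\wt U)$ shows that $G=rF$ for a
non-zero $r\in\K$.

Write $y=-x$, and for $D\in\K[y]$ set
\[
D[F]=\sum_\alpha\frac1{\alpha!}\,(\partial_y^\alpha D)\,\partial_z^\alpha F\in\M[y].
\]
Then $U=p[F]$. By Leibniz's rule,
\[
\wt U=r\,\hat q[F],\qquad\text{where}\quad
\hat q=\sum_\alpha\frac{\partial^\alpha r}{\alpha!\,r}\,q^{(\alpha)}(y)\in\K[y].
\]
The leading part of $\hat q$ is $q_m$.

Suppose first that $\hat q=cp$ with $c\in\C$. Then $\wt U=crU$, so
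$\abs{c\,r(x+i\xi)}=1$ for almost all real $x$ and $\xi$. Hence $r$ is constant and
$q=\hat q=cp$, which is the second alternative.

Suppose now that there is no such $c$. If $q_m/p_n$ is a constant $c$, put
$D=\hat q-cp$, and otherwise put $D=\hat q$. Then $D\neq0$. Let $k$ be its degree,
denote its homogeneous parts by $D_j$, and set
\[
\omega=D_k/p_n\in\K(y),\qquad u=\nabla F/F,\qquad
\mathcal V=\{Z\in\K^d: Z\cdot u\in\K\}.
\]
Note that $\mathcal V$ is a $\K$-linear subspace of $\K^d$. For $\zeta\in\C^d$ we
have, in descending powers of $s$,
\[
D[F](s\zeta)/F=s^kD_k(\zeta)
+s^{k-1}\big(D_{k-1}(\zeta)+\nabla_yD_k(\zeta)\cdot u\big)+\cdots,
\]
and similarly for $p$. So if $p_n(\zeta)\neq0$, the coefficient of $s^{k-n-1}$ in the
expansion of $D[F](s\zeta)/p[F](s\zeta)$ at $s=\infty$ is
$\nabla_y\omega(\zeta)\cdot u$ plus an element of $\K$. But $D[F]/p[F]\in\K(y)$ by
\eqref{rational}. Therefore
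\begin{equation}\label{gradient}
\nabla_y\omega(\zeta)\in\mathcal V
\end{equation}
for all $\zeta$ outside a proper algebraic subset of $\C^d$.

We claim that $\mathcal V$ contains a non-zero \emph{constant} vector. If $q_m/p_n$
is not constant, then $\omega=q_m/p_n\in\C(y)$ and the claim follows from
\eqref{gradient}. Otherwise $k<n$. Write $\omega=\omega_1/\omega_2$ in lowest terms
in $\K[y]$. Then $\omega_2$ is a divisor of $p_n$ of positive degree, and by Gauss's
lemma we may take $\omega_2\in\C[y]$. Let $\eta\in\K^d$ satisfy $\eta\cdot Z=0$ for
all $Z\in\mathcal V$. By \eqref{gradient}, $\eta\cdot\nabla_y\omega=0$, that is,
\[
\omega_2\,(\eta\cdot\nabla_y\omega_1)=\omega_1\,(\eta\cdot\nabla_y\omega_2).
\]
So $\omega_2$ divides $\eta\cdot\nabla_y\omega_2$, which has lower degree and must
vanish. This holds for every such $\eta$, and hence
$\nabla_y\omega_2(\zeta)\in\mathcal V$ for every $\zeta\in\C^d$. These vectors are
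constant and not all zero, which proves the claim.

Thus $v\cdot\nabla F/F$ is rational for some non-zero $v\in\C^d$. On almost every
line parallel to $v$, the restriction of $F$ then has a rational logarithmic
derivative, and so finitely many zeros. By Theorem~\ref{thm:lines}, $f$ is
degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalise as above. Since $f$ is not degenerate, Lemma~\ref{lem:different} gives
$\Lambda=I$. Lemma~\ref{lem:same} then gives $\wt f=rf$ and $\wt g=\ol c\,g$ with
$\abs{cr}=1$.
\end{proof}

By Remark~\ref{rmk:degenerate} and the Fourier invariance of degeneracy, we obtain
the following.

\begin{cor}\label{cor:compact}
The conclusion of Theorem~\ref{thm:main} holds for every non-zero $f\in L^2(\R^d)$
that is compactly supported or band-limited.
\end{cor}

\section{Degenerate signals on the line}\label{sec:line}

In $L^2(\R)$ only the Hermite--Gauss signals remain. For these no assumption on the
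competing window is needed. For $\Re\Lambda>0$ define the positive definite form
\[
Q_\Lambda(x,\xi)=\frac{(\Lambda x-i\xi)(\ol\Lambda x+i\xi)}{4\Re\Lambda}.
\]
Distinct values of $\Lambda$ give coprime polynomials $Q_\Lambda$.

\begin{thm}\label{thm:line}
Let $f,g$ be Hermite--Gauss functions on $\R$ of shapes $\Lambda_1,\Lambda_2$, and
let $\wt f,\wt g\in L^2(\R)$ satisfy $|A(f,g)|=|A(\wt f,\wt g)|$. Then one of the
following holds.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $(\wt f,\wt g)$ is equivalent to $(f,g)$.
\item $(\wt f,\wt g)$ is equivalent to $(\check g,\check f)$.
\item All four functions are Gaussians, and the shapes $\wt\Lambda_1,\wt\Lambda_2$ of
$\wt f,\wt g$ satisfy $\{\wt\Lambda_1,\wt\Lambda_2\}\neq\{\Lambda_1,\Lambda_2\}$ and
\begin{equation}\label{forms}
Q_{\Lambda_1}+Q_{\Lambda_2}=Q_{\wt\Lambda_1}+Q_{\wt\Lambda_2}.
\end{equation}
\end{enumerate}
If $\Lambda_1=\Lambda_2$, then \textup{(c)} does not occur.
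\end{thm}

In particular, the exceptional set in Theorem~\ref{thmA} contains no pair of non-zero
polynomials. Case (c) does occur: for $\lambda>1$, the pairs of shapes
$(\lambda,1/\lambda)$ and $(e^{i\theta},e^{-i\theta})$ satisfy \eqref{forms} when
$\cos\theta=2\lambda/(1+\lambda^2)$, and the corresponding centred, normalised
Gaussians have equal spectrograms by \eqref{sussman}.

For a polynomial $P$ put
\[
N_P(z,w)=\sum_{j\geq0}\frac{2^j}{j!}\,P^{(j)}(z)\,\ol{P^{(j)}(w)} .
\]
In the Fock space $\ip{H}{z^j}=2^jH^{(j)}(0)$. So if $\mathcal Bu=P$, then
\eqref{weyl} gives
\begin{equation}\label{chi0}
\chi_u(b)=e^{-\abs b^2/4}N_P(b,-b).
\end{equation}
By Remark~\ref{rmk:normal}, a Hermite--Gauss function $u$ of shape $\Lambda$ and
degree $n$ therefore has
\begin{equation}\label{chi}
\chi_u=p_u\,e^{-Q_\Lambda+il_u}.
\end{equation}
Here $l_u$ is a real linear form, and $p_u$ is a polynomial whose leading part is a
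non-zero multiple of $Q_\Lambda^n$. Applying $T_b$ to $u$ changes only $l_u$.

The case of equal shapes rests on the following lemma, which is proved in
Section~\ref{sec:poly}.

\begin{lemma}\label{lem:poly}
Let $P_1,P_2,\wt P_1,\wt P_2$ be non-zero polynomials with
$N_{P_1}N_{P_2}=N_{\wt P_1}N_{\wt P_2}$. Then, after possibly exchanging $\wt P_1$
and $\wt P_2$, each $\wt P_j$ is a constant multiple of $P_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Put $u_1=f$ and $u_2=\check g$, and define $\wt u_1,\wt u_2$ likewise. By
\eqref{sussman},
\begin{equation}\label{product}
\chi_{u_1}\chi_{u_2}=\chi_{\wt u_1}\chi_{\wt u_2}.
\end{equation}

We first use Cram\'er's method to show that the $\wt u_j$ are Hermite--Gauss
functions. By \eqref{sussman} with a Gaussian window,
$e^{-\abs b^2/4}\chi_{\wt u_j}$ is the Fourier transform of a non-zero integrable
function $S_j\geq0$. By \eqref{chi} and \eqref{product}, $S_1*S_2$ is a polynomial
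times a Gaussian. Hence
\[
\iint e^{\varepsilon\abs{b+b'}^2}S_1(b)S_2(b')\,\mathrm db\,\mathrm db'<\infty
\]
for some $\varepsilon>0$, and by Fubini's theorem each
$e^{\varepsilon\abs b^2/2}S_j$ is integrable. Thus $\chi_{\wt u_j}$ extends to an
entire function of order at most $2$ on $\C^2$. By \eqref{product} it divides the
polynomial $p_{u_1}p_{u_2}$, so it is a polynomial times $e^\kappa$ with $\kappa$
entire. Theorem~\ref{thmB}, applied on lines, shows that $\kappa$ is a polynomial of
degree at most $2$. Inverting the Fourier transform in $\xi$, we see that
$\wt u_j(t)\ol{\wt u_j(t')}$ is almost everywhere a polynomial times the exponential
of a quadratic. Fixing a suitable $t'$ shows that $\wt u_j\in L^2(\R)$ is a
Hermite--Gauss function.

Now \eqref{chi} and \eqref{product} yield \eqref{forms} together with
\begin{equation}\label{polys}
p_{u_1}p_{u_2}=p_{\wt u_1}p_{\wt u_2}.
\end{equation}
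If the two unordered pairs of shapes differ, then by \eqref{forms} they have no member
in common. The leading parts of the two sides of \eqref{polys} are then coprime, so
all four degrees are zero and (c) holds. This is impossible if $\Lambda_1=\Lambda_2$,
because all the $Q_\Lambda$ have the same determinant and $\log\det$ is strictly
concave on positive definite forms.

In the remaining case we may assume that $\wt\Lambda_j=\Lambda_j$, after possibly
exchanging $\wt u_1$ and $\wt u_2$. This exchange interchanges (a) and (b). We claim
that
\begin{equation}\label{claim}
\wt u_j=c_jT_{b_j}u_j,\qquad j=1,2 .
\end{equation}
If $\Lambda_1\neq\Lambda_2$, the leading parts show that $p_{u_1}$ is coprime to
$p_{\wt u_2}$, and $p_{u_2}$ to $p_{\wt u_1}$. By \eqref{polys}, $p_{\wt u_j}$ is a
constant multiple of $p_{u_j}$, and evaluation at $0$ shows that the constant is
positive. So $\chi_{\wt u_j}$ is a positive multiple of $\chi_{u_j}$ times a
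character, which gives \eqref{claim}. If $\Lambda_1=\Lambda_2$, normalise the common
shape to $1$ and shift the four functions separately so that their Bargmann
transforms are polynomials. The shifts do not affect \eqref{polys}, so \eqref{claim}
follows from \eqref{chi0} and Lemma~\ref{lem:poly}.

Substituting \eqref{claim} into \eqref{product} gives $b_2=-b_1$ and
$\abs{c_1c_2}=1$. Since reflection conjugates $T_{-b}$ to $T_b$, this is (a).
\end{proof}

Combining Theorems~\ref{thm:main} and \ref{thm:line} with
Remark~\ref{rmk:degenerate} gives the complete list of ambiguities on the line.

\begin{cor}\label{cor:line}
Let $f,\wt f\in L^2(\R)$ be non-zero and let $g,\wt g$ be Hermite--Gauss functions.
If $(f,g)$ and $(\wt f,\wt g)$ have the same spectrogram but are not equivalent, then
$f$ is a Hermite--Gauss function and \textup{(b)} or \textup{(c)} holds.
\end{cor}

The second-harmonic FROG (frequency-resolved optical gating) trace of a pulse
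$E\in L^2(\R)$ is the spectrogram of the pair $(E,\ol E)$.

\begin{cor}\label{cor:frog}
Let $E$ be a Hermite--Gauss function on $\R$, and let $\wt E\in L^2(\R)$ have the
same trace. Then $\wt E(t)=cE(t+x)$ or $\wt E(t)=c\,\ol{E(-t-x)}$, with $\abs c=1$
and $x\in\R$.
\end{cor}

\begin{proof}
The form $Q_\Lambda+Q_{\ol\Lambda}=(\abs\Lambda^2x^2+\xi^2)/(2\Re\Lambda)$ determines
$\{\Lambda,\ol\Lambda\}$, so case (c) of Theorem~\ref{thm:line} does not occur.
Replacing $E(t)$ by $\ol{E(-t)}$ if necessary, we are in case (a). Then
$\wt E=c_1T_{(x,\xi)}E$, and conjugating the relation between the windows gives
$\wt E=\ol{c_2}\,T_{(x,-\xi)}E$. Hence $\xi=0$ and $\abs{c_1}=\abs{c_2}=1$.
\end{proof}

\subsection{Four functions of the same shape}\label{sec:poly}

The first two identities below, \eqref{Pi} and \eqref{first}, are versions for pairs
of identities found by Bonami, Garrig\'os and Jaming~\cite[Section~2]{BGJ07} in the
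diagonal case $f=g$, $\wt f=\wt g$. Their argument for simple, non-symmetric zeros
also ends in a contradiction by positivity. To deal with multiple zeros we derive a
third identity, \eqref{second}.

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $H_j(z)=\partial_s^j\big[P_1(z+s)P_2(z-s)\big]_{s=0}$, and define $\wt H_j$
likewise. We have $N_P=\exp(2\partial_z\partial_{\ol w})\,P(z)\ol{P(w)}$. The
substitution $z_{1,2}=z\pm s$, $w_{1,2}=w\pm s'$ turns
$2\partial_{z_1}\partial_{\ol w_1}+2\partial_{z_2}\partial_{\ol w_2}$ into
$\partial_z\partial_{\ol w}+\partial_s\partial_{\ol{s'}}$, and so
\[
N_{P_1}N_{P_2}=\exp(\partial_z\partial_{\ol w})\sum_{j\geq0}\frac1{j!}H_j(z)\ol{H_j(w)}.
\]
The exponential is invertible on polynomials, so the sum is unchanged when $H_j$ is
replaced by $\wt H_j$. Since $\deg H_j\leq\deg H_0-j$, the leading coefficient in
$\ol w$ shows that $\wt H_0$ is a unimodular multiple of $H_0$. We may therefore
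assume that
\begin{equation}\label{Pi}
P_1P_2=\wt P_1\wt P_2\eqqcolon\Pi .
\end{equation}
Let $M=\deg\Pi$ and
\[
X=\frac{P_1'}{P_1}-\frac{P_2'}{P_2},\qquad
Y=\frac{\wt P_1'}{\wt P_1}-\frac{\wt P_2'}{\wt P_2},\qquad
V=\Big(\frac{\Pi'}{\Pi}\Big)'.
\]
If $Y=\pm X$, the lemma follows from \eqref{Pi}. We suppose that $Y\neq\pm X$ and
derive a contradiction.

At a zero $r$ of $\Pi$ of multiplicity $m_r$, the functions $X$ and $Y$ have at most
simple poles. Their residues $\mu_r$ and $\nu_r$ are integers of modulus at most
$m_r$, and $V=-m_r(z-r)^{-2}+O(1)$. The functions $e_j=H_j/\Pi$ are $O(z^{-j})$ at
infinity, and
\begin{gather*}
e_1=X,\qquad e_2=X^2+V,\qquad e_3=X^3+3XV+X'',\\
e_4=X^4+6X^2V+4XX''+3V^2+V''.
\end{gather*}
The same holds for $\wt e_j=\wt H_j/\Pi$ with $Y$ in place of $X$, and
\begin{equation}\label{gram}
\sum_{j\geq1}\frac1{j!}\Big(e_j(z)\ol{e_j(w)}-\wt e_j(z)\ol{\wt e_j(w)}\Big)=0 .
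\end{equation}
We expand \eqref{gram} at $w=\infty$.

The coefficient of $\ol w^{-1}$ gives $(\sum\mu_r)X=(\sum\nu_r)Y$, and then
$(\sum\mu_r)^2=(\sum\nu_r)^2$. As $Y\neq\pm X$, both sums vanish. So there are
$a,\wt a\in\C$ such that, up to terms $O(z^{-3})$ at infinity,
\begin{equation}\label{infinity}
X=M\ol a\,z^{-2},\qquad Y=M\ol{\wt a}\,z^{-2},\qquad V=-Mz^{-2}.
\end{equation}
The coefficient of $\ol w^{-2}$ now gives
\begin{equation}\label{first}
X^2-2aX=Y^2-2\wt aY\eqqcolon W .
\end{equation}
Put $a_\pm=a\pm\wt a$ and $R_\pm=X\pm Y-a_\pm$. Then \eqref{first} says that
$R_+R_-=a_+a_-\eqqcolon c$. Neither $R_+$ nor $R_-$ is constant, so $c\neq0$. They
have no common pole, so $\nu_r=\pm\mu_r$. If $\mu_r\neq0$, one of them has a simple
pole at $r$ with residue $2\mu_r$, and the other has a simple zero there. They have
no other zeros or poles. Consequently
\[
h=R_+'/R_+=-R_-'/R_-
\]
has the same poles as $X$, with residues $\pm1$, and $h=O(z^{-3})$ at infinity.

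Next we take the coefficient of $\ol w^{-4}$, and write $\equiv$ for equality modulo
the linear span of $X(z)$ and $Y(z)$. By \eqref{first} we have $X^2\equiv Y^2$. So
the terms $j=1,2$ of \eqref{gram} reduce to
$\frac12e_2(z)\ol{(X^2-Y^2)(w)}$. By \eqref{infinity}, the coefficients of $w^{-4}$
in $X^2-Y^2$, $e_3$ and $e_4$ are $M^2\ol c$, $-3M(M-2)\ol a$ and $3M(M-2)$. Hence
\begin{equation}\label{fourth}
\frac{M^2c}{2}(X^2+V)
+\frac{M(M-2)}8\big(e_4-4ae_3-\wt e_4+4\wt a\,\wt e_3\big)\equiv0 .
\end{equation}
Direct substitution gives
\[
e_4-4ae_3=W^2+6VW+2W''+3V^2+V''-4a^2X^2-4(X')^2 .
\]
Also $(X')^2-(Y')^2=R_+'R_-'=-ch^2$ and $a^2X^2-\wt a^2Y^2\equiv cX^2$. The second
bracket in \eqref{fourth} is therefore $\equiv4c(h^2-X^2)$, and we arrive at
\begin{equation}\label{second}
MV+(M-2)h^2+2X^2\equiv0 .
\end{equation}
In particular, the left-hand side has no double pole. This rules out $\mu_r=0$, and
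then gives
\begin{equation}\label{mult}
M(m_r-1)=2(\mu_r^2-1)\quad\text{at every zero $r$ of $\Pi$}.
\end{equation}

\medskip
Suppose first that all zeros of $\Pi$ are simple. Near a zero $r$, with $t=z-r$ and
$\mu=\mu_r=\pm1$, one of $R_\pm$ is $2\mu/t+\beta+O(t)$ and the other is $O(t)$.
Since $X-a=(R_++R_-)/2$,
\[
(X-a)^2=\frac1{t^2}+\frac{\mu\beta}t+O(1),\qquad
h^2=\frac1{t^2}-\frac{\mu\beta}t+O(1).
\]
So the rational function $2V+h^2+X^2-2aX$ has no poles. It vanishes at infinity, and
is therefore zero. But by \eqref{infinity} its coefficient of $z^{-2}$ is
$-2M(1+\abs a^2)$, a contradiction.

\medskip
Suppose finally that $m_r\geq2$ for some $r$. By \eqref{mult} we have
$2\leq\abs{\mu_r}\leq m_r$ and $M\leq2\abs{\mu_r}+2$. The zeros of $\Pi$ split into
the non-empty sets $Z_+$ and $Z_-$ of poles of $R_+$ and $R_-$. These sets have the
same size, since they consist of the poles and the zeros of $R_+$, all simple, and
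$R_+(\infty)\neq0,\infty$. As $X\pm Y=O(z^{-2})$, the residues of $X$ sum to zero over
each set. The set containing $r$ thus carries total multiplicity at least
$2\abs{\mu_r}\geq M-2$. The other set has at least two points and total multiplicity
at most $2$. Hence both sets have exactly two points, say
\[
Z_\pm=\{z_\pm-\delta_\pm,\ z_\pm+\delta_\pm\}.
\]
By \eqref{infinity},
\[
X\pm Y=\frac{M\,\ol{a_\pm}}{(z-z_\pm)^2-\delta_\pm^2}.
\]
The residues are real, so $a_\pm/\ol{a_\pm}=\ol{\delta_\pm}/\delta_\pm$. The identity
$R_+R_-=a_+a_-$ can be written as $a_+/(X+Y)+a_-/(X-Y)=1$, that is,
\[
\frac{\ol{\delta_+}}{\delta_+}(z-z_+)^2+\frac{\ol{\delta_-}}{\delta_-}(z-z_-)^2
=M+\abs{\delta_+}^2+\abs{\delta_-}^2 .
\]
The left-hand side is constant only if its two coefficients are opposite and
$z_+=z_-$, in which case it is zero. The right-hand side is positive, and this
contradiction completes the proof.
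\end{proof}

\section{Concluding remarks}

We have not classified the ambiguities of degenerate signals when $d\geq2$, nor those
of degenerate distributions outside $L^2(\R)$ when $d=1$. For signals in $L^2(\R^d)$,
are they all obtained, after a metaplectic transformation, from exchanges of tensor
factors as in Example~\ref{eg:degenerate} and from ambiguities between Gaussian
factors?

The competing window in Example~\ref{eg:window} has a Bargmann transform of order
$1$. We do not know whether, up to the exchange of signal and window, uniqueness on
the line persists for all windows whose Bargmann transforms have order less than $1$.

\begin{thebibliography}{99}

\bibitem{Bal91} M.~B. Balk.
\emph{Polyanalytic functions}. Akademie-Verlag, Berlin, 1991.

\bibitem{BCE23} T.~Bendory, C.-Y. Cheng, and D.~Edidin.
Near-optimal bounds for signal recovery from blind phaseless periodic short-time
Fourier transform. arXiv:2112.02836.

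\bibitem{BEE20} T.~Bendory, D.~Edidin, and Y.~C. Eldar.
Blind phaseless short-time Fourier transform recovery.
\emph{IEEE Trans. Inform. Theory}, 66(5):3232--3241, 2020.

\bibitem{BSE17} T.~Bendory, P.~Sidorenko, and Y.~C. Eldar.
On the uniqueness of FROG methods.
\emph{IEEE Signal Process. Lett.}, 24(5):722--726, 2017.

\bibitem{BGJ07} A.~Bonami, G.~Garrig\'os, and P.~Jaming.
Discrete radar ambiguity problems.
\emph{Appl. Comput. Harmon. Anal.}, 23(3):388--414, 2007.

\bibitem{Bue67} H.~F. Bueckner.
Signals having the same ambiguity functions.
Technical report, General Electric, Schenectady, 1967.

\bibitem{CG21} T.~Carroll and C.~Gilmore.
Weighted composition operators on Fock spaces and their dynamics.
\emph{J. Math. Anal. Appl.}, 502(1):125234, 2021.

\bibitem{Cra36} H.~Cram\'er.
\"Uber eine Eigenschaft der normalen Verteilungsfunktion.
\emph{Math. Z.}, 41:405--414, 1936.

\bibitem{DJLT26} J.~de Dios Pont, P.~Jaming, L.~Liehr, and M.~A. Taylor.
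Prescribed holes in the time frequency plane and ptychographic phase retrieval.
arXiv:2611.40713, 2026.

\bibitem{FC20} A.~Fannjiang and P.~Chen.
Blind ptychography: uniqueness and ambiguities.
\emph{Inverse Problems}, 36(4):045005, 2020.

\bibitem{Fol89} G.~B. Folland.
\emph{Harmonic analysis in phase space}. Princeton University Press, 1989.

\bibitem{GH78} P.~Griffiths and J.~Harris.
\emph{Principles of algebraic geometry}. Wiley, New York, 1978.

\bibitem{GJM20} K.~Gr\"ochenig, P.~Jaming, and E.~Malinnikova.
Zeros of the Wigner distribution and the short-time Fourier transform.
\emph{Rev. Mat. Complut.}, 33:723--744, 2020.

\bibitem{GKR20} P.~Grohs, S.~Koppensteiner, and M.~Rathmair.
Phase retrieval: uniqueness and stability.
\emph{SIAM Rev.}, 62(2):301--350, 2020.

\bibitem{Hud74} R.~L. Hudson.
When is the Wigner quasi-probability density non-negative?
\emph{Rep. Math. Phys.}, 6(2):249--252, 1974.

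\bibitem{SST04} B.~Seifert, H.~Stolz, and M.~Tasche.
Nontrivial ambiguities for blind frequency-resolved optical gating and the problem
of uniqueness. \emph{J. Opt. Soc. Amer. B}, 21(5):1089--1097, 2004.

\bibitem{Zhu12} K.~Zhu.
\emph{Analysis on Fock spaces}. Springer, New York, 2012.

\end{thebibliography}

\end{document}
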